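# A short proof that the spectral propinquity is a metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latrémolière proved that the spectral propinquity is a metric on metric spectral triples up to unitary equivalence. We give a short, self-contained proof, for the original definition and for every permissible triple of Leibniz functions. At distance zero we construct a single unitary, from two linear maps that induce the same seminorm on a space of bounded sequences. Conjugation by this unitary then matches both the algebras and the Dirac operators.

## 1. Introduction

We prove the main theorem of [1]. All terms are defined in Section 2.

**Theorem** (Latrémolière [1, Theorem 4.4]). *Fix any permissible triple. The spectral propinquity $\Lambda$ is a pseudometric on the class of metric spectral triples. Two triples $(A_1,H_1,D_1)$ and $(A_2,H_2,D_2)$ are at distance zero if and only if there is a unitary $V:H_1\to H_2$ with*
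$$VA_1V^*=A_2,\qquad V\operatorname{dom}D_1=\operatorname{dom}D_2,\qquad VD_1V^*=D_2 .$$

**Previous work.** In [1] the theorem is deduced from a general result on monoid actions on metrical C\*-correspondences. That result rests on the theories of the dual [2, 3], modular [4], covariant [5] and dual modular [6] propinquities. At distance zero, isomorphisms of the algebras, of the modules and of the monoids are extracted separately along subsequences. The first two are Hausdorff limits of set-valued maps called target sets. One then shows that these limits respect the algebraic operations, are invertible and isometric, are compatible with each other, and are equivariant.

An equivalent version of $\Lambda$ with a simpler definition is given in [7]. The 2026 paper [8] uses that version and refers to [1] for the theorem. The paper [9] extends the theorem to twisted spectral triples, again within the framework of the covariant metrical propinquity. It shows in particular that the algebras can be recovered without a Leibniz inequality for their products, and we claim no priority for that observation.

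**What is new.** The contribution is the proof, which assumes no result about any propinquity.

- The distance-zero argument (Section 4) constructs only the unitary $V$. Since the algebras act faithfully, it then suffices to check the inclusion $VA_1V^*\subseteq A_2$. Multiplicativity, injectivity and preservation of the seminorms need no proof. Target sets, diagonal extractions, the auxiliary metrics on modules and the convergence theory of monoids are not used.
- The triangle inequality (Section 5) uses Latrémolière's gluing construction [3, 6] and his composition of time changes [5]. We glue the two algebras and the module by one formula, and verify all the Leibniz inequalities by one computation.

Ultralimits of sequences with bounded Lipschitz seminorm were used by Guido and Isola [10] to study completeness. The estimates (3) and (4) below are standard in the subject; compare [8] and [2]. The final passage from unitary groups to their generators is as in [1]. We do not reprove the auxiliary theory of general monoid actions, which the Theorem does not need.

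## 2. Definitions

C\*-algebras are unital and nonzero. We write $\operatorname{Re}a=(a+a^*)/2$ and $\operatorname{Im}a=(a-a^*)/2i$. Inner products are linear in the second variable. A seminorm equals $\infty$ off its domain. All seminorms are called $L$, and the argument shows which one is meant.

A seminorm $L$ on the self-adjoint part $A_{sa}$ of a C\*-algebra defines a distance between states:
$$\operatorname{mk}(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:L(a)\le1\}.$$
We call $L$ a *Lip-norm* if it is densely defined and lower semicontinuous, it vanishes exactly on $\mathbb R1$, and $\operatorname{mk}$ metrizes the weak\* topology of the state space.

Fix a *permissible triple* $(F,F_{\rm inner},F_{\rm mod})$. These are finite-valued functions of nonnegative variables, nondecreasing in each variable, with
$$F(p,q,l,m)\ge pm+ql,\qquad F_{\rm inner}(l,m)\ge 2lm,\qquad F_{\rm mod}(p,l,m)\ge(p+l)m .$$
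They need not be continuous.

**Correspondences.** A *metrical correspondence* $M=(A,P,B)$ consists of:

- C\*-algebras $A$ and $B$ with Lip-norms;
- a right Hilbert $B$-module $P$, with a unital \*-representation of $A$ by adjointable operators;
- a densely defined norm $L\ge\|\cdot\|$ on $P$ whose closed unit ball is compact for $\|\cdot\|$.

The following Leibniz inequalities are required whenever $L(x)$ and $L(y)$ are finite.

**(L1)** If $x,y$ are both in $A_{sa}$ or both in $B_{sa}$, then $L(\operatorname{Re}xy)$ and $L(\operatorname{Im}xy)$ are at most $F(\|x\|,\|y\|,L(x),L(y))$.

**(L2)** If $x,y\in P$, then $L(\operatorname{Re}\langle x,y\rangle)$ and $L(\operatorname{Im}\langle x,y\rangle)$ are at most $F_{\rm inner}(L(x),L(y))$.

**(L3)** If $x\in A_{sa}$ and $y\in P$, then $L(xy)\le F_{\rm mod}(\|x\|,L(x),L(y))$.

A *quantum isometry* $\pi:(A,P,B)\to(A',P',B')$ consists of surjective \*-homomorphisms $A\to A'$ and $B\to B'$ and a linear surjection $P\to P'$, all written $\pi$. They must respect both module actions and the inner product, and satisfy
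$$L(y)=\inf\{L(x):\pi x=y\} \tag{1}$$
for $y$ in each of $A'_{sa}$, $P'$ and $B'_{sa}$. All three maps are contractive; for the module map, note that $\|\pi x\|^2=\|\pi\langle x,x\rangle\|$.

**Spectral triples.** A *spectral triple* $X=(A,H,D)$ consists of a C\*-algebra $A\subseteq\mathcal B(H)$ containing the identity, and a self-adjoint operator $D$ on $H$ with compact resolvent. The elements $a\in A$ that preserve $\operatorname{dom}D$ and have $[D,a]$ bounded must be dense in $A$. For self-adjoint such $a$, and for $\xi\in\operatorname{dom}D$, put
$$L(a)=\|[D,a]\|,\qquad L(\xi)=\|\xi\|+\|D\xi\| .$$
The triple is *metric* if $\operatorname{mk}$ metrizes the weak\* topology of the state space of $A$. In that case $M(X)=(A,H,\mathbb C)$, with $L=0$ on $\mathbb C_{sa}$, is a metrical correspondence (Lemma 2).

**The distance.** Let $X_j=(A_j,H_j,D_j)$ be metric spectral triples, and write $U_j(t)=e^{itD_j}$. For $\varepsilon>0$, an *$\varepsilon$-tunnel* between $X_1$ and $X_2$ consists of:

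- a metrical correspondence $M=(A,P,B)$;
- quantum isometries $\pi_j:M\to M(X_j)$ for $j=1,2$;
- maps $\sigma_{12},\sigma_{21}:[0,\infty)\to[0,\infty)$ fixing $0$.

These must satisfy three conditions, for both $(j,k)=(1,2)$ and $(j,k)=(2,1)$.

**(E)** Every state of $A$ is within $\operatorname{mk}$-distance $\varepsilon$ of $\varphi\circ\pi_j$ for some state $\varphi$ of $A_j$. Every state of $B$ is within $\varepsilon$ of the character $\pi_j:B\to\mathbb C$.

**(T)** For $s,s',t\in[0,1/\varepsilon]$, the numbers $|\sigma_{jk}(s)+\sigma_{jk}(s')-t|$ and $|s+s'-\sigma_{kj}(t)|$ differ by at most $\varepsilon$.

**(R)** For every $\xi\in H_j$ with $L(\xi)\le1$ there is $\eta\in H_k$ with $L(\eta)\le1$ such that, for all $x\in P$ and $t\in[0,1/\varepsilon]$,
$$\big|\langle\xi,U_j(t)\pi_jx\rangle-\langle\eta,U_k(\sigma_{jk}(t))\pi_kx\rangle\big|\le\varepsilon L(x).$$

Taking $s'=t=0$ in (T) gives
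$$|\sigma_{jk}(s)-s|\le\varepsilon\qquad(0\le s\le1/\varepsilon). \tag{2}$$

The *spectral propinquity* is
$$\Lambda(X_1,X_2)=\min\Big\{\tfrac1{\sqrt2},\ \inf\{\varepsilon>0:\text{there is an }\varepsilon\text{-tunnel between }X_1\text{ and }X_2\}\Big\}.$$
It is symmetric by definition.

**Agreement with [1].** This is [1, Definition 4.2] written out. Our $\varepsilon$-tunnels are the $\varepsilon$-covariant metrical tunnels of magnitude at most $\varepsilon$. Condition (E) bounds the two extents, (T) defines a local almost isometry of $[0,\infty)$, and (R) bounds the modular covariant reach. The infima over $\varphi$ and $\eta$ in those quantities are attained, by compactness. The only other term in the magnitude is the reach for the trivial action on $\mathbb C$. It equals the distance between the two characters of $B$, so (E) already bounds it. As in [7, 8], the domain of the norm $L$ on a module is understood to be a dense linear subspace.

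## 3. Two standard facts

We include the proofs for completeness. The first fact is Rieffel's criterion [11].

**Lemma 1.** *Let $L$ be a densely defined seminorm on $A_{sa}$ with $L(1)=0$, and let $\mu$ be any state. Then $\operatorname{mk}$ metrizes the weak\* topology if and only if*
$$K_\mu=\{a\in A_{sa}:L(a)\le1,\ |\mu(a)|\le1\}$$
*is totally bounded in norm.*

*Proof.* Embed $A_{sa}$ isometrically in the continuous functions on the state space. If $\operatorname{mk}$ metrizes this compact space, then $K_\mu$ is a uniformly bounded family of $1$-Lipschitz functions, and the Arzelà–Ascoli theorem applies.

Conversely, subtracting scalars shows that $\operatorname{mk}(\varphi,\psi)=\sup_{a\in K_\mu}|\varphi(a)-\psi(a)|$. If $K_\mu$ is totally bounded, this is finite, and it separates states because $L$ is densely defined. Weak\* convergence of states is uniform on totally bounded sets. So the identity from the weak\* topology to the $\operatorname{mk}$ topology is continuous, and by compactness it is a homeomorphism. ∎

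The second fact is [1, Proposition 1.10 and Theorem 2.7].

**Lemma 2.** *If $X=(A,H,D)$ is a metric spectral triple, then $M(X)$ is a metrical correspondence.*

*Proof.* For $a\in A$, consider the form $q_a(\xi,\eta)=\langle D\xi,a\eta\rangle-\langle\xi,aD\eta\rangle$ on $\operatorname{dom}D$. Since $D=D^*$, this form is bounded exactly when $a$ preserves $\operatorname{dom}D$ and $[D,a]$ is bounded. In that case $q_a(\xi,\eta)=\langle\xi,[D,a]\eta\rangle$. Thus $L(a)=\|q_a\|$ is a supremum of continuous functions on $A_{sa}$, so it is lower semicontinuous.

Since $q_{a^*}(\xi,\eta)=-\overline{q_a(\eta,\xi)}$, taking real parts shows that $L$ is densely defined on $A_{sa}$. Clearly $L(1)=0$. If $L(a)=0$, finiteness of $\operatorname{mk}$ forces all states to agree on $a$, so $a\in\mathbb R1$.

The identities $[D,ab]=[D,a]b+a[D,b]$ and $Da\xi=[D,a]\xi+aD\xi$ give (L1) and (L3). Condition (L2) is trivial.

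Finally, let $R=(D+i)^{-1}$. The unit ball of $L$ in $H$ is the image under $R$ of $\{\eta:\|R\eta\|+\|DR\eta\|\le1\}$. This set is closed and convex, and it is bounded because $\eta=DR\eta+iR\eta$. It is therefore weakly compact, and its image under the compact operator $R$ is norm compact. ∎

## 4. Distance zero

Suppose first that a unitary $V$ as in the Theorem exists. Take $M=M(X_1)$, $\pi_1=\mathrm{id}$, $\pi_2=(\operatorname{Ad}V,V,\mathrm{id})$ and $\sigma_{12}=\sigma_{21}=\mathrm{id}$. This is an $\varepsilon$-tunnel for every $\varepsilon>0$, with $\eta=V\xi$ or $\eta=V^*\xi$ in (R). Hence $\Lambda(X_1,X_2)=0$.

Conversely, suppose $\Lambda(X_1,X_2)=0$. Choose $\varepsilon_n$-tunnels $(A^n,P^n,B^n)$, with maps $\pi^n_j$ and $\sigma^n_{jk}$, such that $\varepsilon_n\le1$ and $\varepsilon_n\to0$. Fix a free ultrafilter $\omega$ on $\mathbb N$. Every sequence in a compact metric space has a limit along $\omega$. These limits extend ordinary limits and commute with continuous maps.

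**Step 1: the unitary.** Consider the vector space
$$Z=\{x=(x_n):x_n\in P^n,\ \sup_nL(x_n)<\infty\}.$$
Let $x\in Z$ and $c=\sup_nL(x_n)$. By (1), the vectors $\pi_j^nx_n$ lie in the compact set $\{\xi\in H_j:L(\xi)\le c\}$. So we have linear maps
$$W_j:Z\to H_j,\qquad W_jx=\lim_\omega\pi_j^nx_n .$$
The range of $W_j$ is $\operatorname{dom}D_j$, because by (1) each $\xi\in\operatorname{dom}D_j$ has lifts $x_n\in P^n$ with $L(x_n)\le L(\xi)+1$.

By (E), the characters $\pi_1^n$ and $\pi_2^n$ of $B^n$ are within $\varepsilon_n$ of each other. Evaluating them at $\langle x_n,x_n\rangle$ and using (L2) gives
$$\big|\,\|\pi_1^nx_n\|^2-\|\pi_2^nx_n\|^2\big|\le\varepsilon_nF_{\rm inner}(c,c)\longrightarrow0. \tag{3}$$
Hence $\|W_1x\|=\|W_2x\|$ for all $x\in Z$. So $W_1x\mapsto W_2x$ is a well-defined linear isometry with dense domain and dense range. It extends to a unitary $V:H_1\to H_2$ with
$$VW_1=W_2 .$$

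**Step 2: the algebras.** Let $a\in A_1$ be self-adjoint with $L(a)<l<\infty$. By (1), choose self-adjoint $d_n\in A^n$ with $\pi_1^nd_n=a$ and $L(d_n)\le l$. The norm of $d_n$ is the supremum of $|\psi(d_n)|$ over states $\psi$, so (E) gives
$$\|d_n\|\le\|a\|+\varepsilon_nl\le\|a\|+l. \tag{4}$$
Thus the sequence $\pi_2^nd_n$ is bounded for both $\|\cdot\|$ and $L$. By Lemma 1 it has a norm limit $b\in A_2$ along $\omega$.

Let $x\in Z$. By (L3) and (4), the sequence $dx=(d_nx_n)$ also lies in $Z$. Therefore
$$VaW_1x=VW_1(dx)=W_2(dx)=bW_2x=bVW_1x .$$
So $VaV^*=b\in A_2$. Such elements $a$ span a dense subspace of $A_1$, and hence $VA_1V^*\subseteq A_2$. Exchanging the indices replaces $V$ by $V^*$ and gives the reverse inclusion.

**Step 3: the Dirac operators.** Let $\xi\in H_1$ with $L(\xi)\le1$. Let $\eta_n$ be the vector that (R) provides in the $n$-th tunnel. Since $L(\eta_n)\le1$, the limit $\eta=\lim_\omega\eta_n$ exists.

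Fix $t\ge0$ and $x\in Z$. For large $n$ we have $t\le1/\varepsilon_n$, and $\sigma_{12}^n(t)\to t$ by (2). Since $U_2$ is a strongly continuous unitary group, passing to the limit in (R) gives
$$\langle\xi,U_1(t)W_1x\rangle=\langle\eta,U_2(t)VW_1x\rangle .$$
The vector $\eta$ depends on neither $t$ nor $x$, so the case $t=0$ shows that $\eta=V\xi$. The vectors $\xi$ span a dense subspace of $H_1$, and so do the vectors $W_1x$. Hence
$$U_1(t)=V^*U_2(t)V$$
for all $t\ge0$, and for all real $t$ by taking adjoints. By uniqueness of the generator in Stone's theorem, $D_1=V^*D_2V$, with equality of domains. ∎

## 5. The triangle inequality

**Proposition 3.** *Let $\varepsilon,\varepsilon'\in(0,1/\sqrt2\,]$ and $\delta>0$, and put $r=\varepsilon+\varepsilon'+\delta$. If there is an $\varepsilon$-tunnel between $X_1$ and $X_2$ and an $\varepsilon'$-tunnel between $X_2$ and $X_3$, then there is an $r$-tunnel between $X_1$ and $X_3$.*

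*Proof.* Write the first tunnel as $M=(A,P,B)$ with maps $\pi_1,\pi_2,\sigma_{12},\sigma_{21}$. Write the second as $M'=(A',P',B')$ with maps $\pi_2',\pi_3',\sigma_{23},\sigma_{32}$. Form
$$M\oplus M'=(A\oplus A',\,P\oplus P',\,B\oplus B')$$
with coordinatewise operations, so that each component has the maximum norm. For $z=(x,x')$ in any component, put $u(z)=\pi_2x$ and $v(z)=\pi_2'x'$. Define all three seminorms by
$$L(z)=\max\{L(x),\ L(x'),\ \delta^{-1}\|u(z)-v(z)\|\}. \tag{5}$$
The maps of the new tunnel are
$$z\mapsto\pi_1x,\qquad z\mapsto\pi_3'x',\qquad\sigma_{13}=\sigma_{23}\circ\sigma_{12},\qquad\sigma_{31}=\sigma_{21}\circ\sigma_{32}.$$
The construction is symmetric in $X_1$ and $X_3$. So it suffices to check (1) for the first map, and (E), (T), (R) for $(j,k)=(1,3)$.

*The seminorms.* They are densely defined and lower semicontinuous. On $P\oplus P'$ we have $L\ge\|\cdot\|$, and the unit ball of $L$ is a closed subset of a product of two compact sets.

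On $A\oplus A'$, the kernel of $L$ consists of pairs of equal real scalars. Fix a state $\psi$ of $A_2$. In the notation of Lemma 1, formula (5) gives
$$K_{\psi\circ u}\subseteq K_{\psi\circ\pi_2}\times(1+\delta)K_{\psi\circ\pi_2'} .$$
So $L$ is a Lip-norm by that lemma. The same argument applies to $B\oplus B'$, with $\mathbb C$ in place of $A_2$.

*The Leibniz inequalities.* Let $z*w$ be any of the five products in (L1)–(L3), and let $\Phi$ be the required upper bound for $L(z*w)$. The first two terms of (5) for $z*w$ are at most $\Phi$, because the permissible functions are nondecreasing. Each product is real bilinear, satisfies $\|z*w\|\le\|z\|\|w\|$, and is preserved by $u$ and $v$. The identity
$$u(z*w)-v(z*w)=u(z)*\big(u(w)-v(w)\big)+\big(u(z)-v(z)\big)*v(w)$$
therefore bounds the third term by $\|z\|L(w)+L(z)\|w\|$. This is at most $\Phi$ in every case, by permissibility and because $\|\cdot\|\le L$ on the module. So $M\oplus M'$ is a metrical correspondence.

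*Condition (1).* The map $z\mapsto\pi_1x$ is surjective, respects the operations, and does not increase $L$. Let $y$ be an element of $M(X_1)$ with $L(y)<l$. Lift $y$ through $\pi_1$ to some $x$ with $L(x)<l$. Then lift $\pi_2x$ through $\pi_2'$ to some $x'$ with $L(x')<l$. The third term of (5) vanishes, so $L(x,x')<l$.

*Condition (E).* Regard states of $A$ and of $A'$ as states of $A\oplus A'$. By (5), this does not increase distances. Let $S$ be the convex set of states $z\mapsto\varphi(\pi_1x)$, with $\varphi$ a state of $A_1$.

Every state of $A$ is within $\varepsilon$ of a point of $S$. Every state of $A'$ is within $\varepsilon'$ of $\psi\circ v$ for some state $\psi$ of $A_2$. By (5), $\psi\circ v$ is within $\delta$ of $\psi\circ u$, which is a state of $A$. So the states of both summands are within $r$ of points of $S$. Every state of $A\oplus A'$ is a convex combination of one state of each summand, and $\operatorname{mk}$ is jointly convex. This proves (E) for $A\oplus A'$, and the proof for $B\oplus B'$ is the same.

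*Condition (T).* Let $s,s',t\in[0,1/r]$. Since $\varepsilon'(\varepsilon+\varepsilon')\le1$, inequality (2) gives
$$\sigma_{12}(s)\le\frac1{\varepsilon+\varepsilon'}+\varepsilon\le\frac1{\varepsilon'}. \tag{6}$$
Likewise $\sigma_{12}(s')\le1/\varepsilon'$ and $\sigma_{32}(t)\le1/\varepsilon$. So (T) for the two given tunnels applies. Consecutive terms of the list
$$|\sigma_{13}(s)+\sigma_{13}(s')-t|,\qquad|\sigma_{12}(s)+\sigma_{12}(s')-\sigma_{32}(t)|,\qquad|s+s'-\sigma_{31}(t)|$$
therefore differ by at most $\varepsilon'$ and $\varepsilon$ respectively.

*Condition (R).* Let $\xi_1\in H_1$ with $L(\xi_1)\le1$. Apply (R) in the first tunnel to obtain $\xi_2\in H_2$. Apply (R) to $\xi_2$ in the second tunnel to obtain $\xi_3\in H_3$. Let $z=(x,x')\in P\oplus P'$ and $t\in[0,1/r]$, and put $s=\sigma_{12}(t)$. By (6), $s\le1/\varepsilon'$. Consecutive terms of the list
$$\langle\xi_1,U_1(t)\pi_1x\rangle,\quad\langle\xi_2,U_2(s)u(z)\rangle,\quad\langle\xi_2,U_2(s)v(z)\rangle,\quad\langle\xi_3,U_3(\sigma_{13}(t))\pi_3'x'\rangle$$
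differ by at most $\varepsilon L(z)$, $\delta L(z)$ and $\varepsilon'L(z)$ respectively. The total is $rL(z)$. ∎

**End of the proof of the Theorem.** If $\Lambda(X_1,X_2)$ or $\Lambda(X_2,X_3)$ equals $1/\sqrt2$, the triangle inequality is trivial. Otherwise apply Proposition 3, letting $\varepsilon$ and $\varepsilon'$ tend to these two distances and $\delta$ tend to $0$. This gives
$$\Lambda(X_1,X_3)\le\Lambda(X_1,X_2)+\Lambda(X_2,X_3).$$
Together with symmetry and Section 4, this proves the Theorem. ∎

**Remark.** The version of $\Lambda$ used in [8] requires $\sigma_{12}=\sigma_{21}=\mathrm{id}$. Our constructions preserve this requirement, so the same proof covers that version, and the verification of (T) can then be omitted.
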